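\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A Short Proof of Ill-Posedness in Lorentz Spaces]{A Short Proof of Sharp Ill-Posedness of the Euler Equations in Lorentz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchin's global theory for axisymmetric Euler flows without swirl requires bounded vorticity $\omega_0$ with $\omega_0/r\in L^{3,1}(\R^3)$. Bang and Cheskidov showed that it fails in $L^{3,q}(\R^3)$ for each $q>1$, through both norm inflation and instantaneous blow-up. We give a short proof of their two theorems. The data are dyadic vortex rings whose amplitudes are not monotone: many weak rings surround a much stronger one. If the vorticity stays bounded, the strong ring limits the deformation of the rings outside it. Conservation of volume then bounds the sum of their amplitudes, and both theorems follow from this one inequality. The proof needs no ODE cascade, no stability of the ring profiles, and no adjustment of the geometry to $q$.
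\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An ideal incompressible fluid filling $\R^3$ obeys the Euler equations
\begin{equation}\label{eq:euler}
\partial_t u+u\cdot\nabla u+\nabla p=0,\qquad \div u=0 .
\end{equation}
We work with axisymmetric flows without swirl. In cylindrical coordinates $(r,\theta,z)$, this means that $u=u^r(r,z,t)e_r+u^z(r,z,t)e_z$. Then $\curl u=\omega e_\theta$ for a scalar $\omega(r,z,t)$, and the Biot--Savart law takes the form
\begin{equation}\label{eq:BS}
u(x)=\frac1{4\pi}\int_{\R^3}\frac{e_\theta(y)\times(x-y)}{|x-y|^3}\,\omega(y)\,dy .
\end{equation}
The initial value problem reduces to a transport equation for the relative vorticity $\xi:=\omega/r$:
\begin{equation}\label{eq:transport}
\partial_t\xi+u\cdot\nabla\xi=0,\qquad \xi|_{t=0}=\xi_0:=\omega_0/r .
\end{equation}
Thus the vorticity carried by a particle is proportional to its distance from the axis.

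\subsection{Danchin's Regime and Its Sharpness}

For planar flows, bounded and integrable vorticity gives a unique global solution \cite{Yud}. For \eqref{eq:transport} one must also control the stretching rate $u^r/r$. Danchin \cite{Dan} used the estimate $\|u^r/r\|_{L^\infty}\le C\|\xi\|_{L^{3,1}}$, whose right-hand side is conserved, to obtain a unique global solution when
\[
\omega_0\in L^\infty\cap L^{3,1}(\R^3),\qquad \omega_0/r\in L^{3,1}(\R^3).
\]
The spaces $L^{3,q}$ all have the same scaling, so one may ask whether $q=1$ is necessary. Kim and Jeong \cite{KJ} proved norm inflation for sufficiently large $q$. Bang and Cheskidov \cite{BC} reached every $q>1$ and also proved instantaneous blow-up. The purpose of this paper is to prove their results by a much simpler argument.

\subsection{Initial Data and Main Results}

Let
\[
U:=\{x\in\R^3:\ 5/4<r<3/2,\ \ 1/8<z<1/4\},
\]
and fix a smooth axisymmetric function $\phi$ such that
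\[
\begin{cases}
\text{(i)}\ \phi\text{ is odd in }z,\text{ and }-1\le\phi\le0\text{ for }z>0,\\
\text{(ii)}\ \phi=-1\text{ on }U,\\
\text{(iii)}\ \supp\phi\subset\{r>1,\ |x|<2\}.
\end{cases}
\]
To a bounded sequence $a=(a_k)_{k\ge1}$ of nonnegative amplitudes we associate the datum
\begin{equation}\label{eq:data}
\omega_0(x)=\sum_{k=1}^\infty a_k\,\phi(2^kx).
\end{equation}
We call the $k$-th term the \emph{$k$-th ring}. The rings have disjoint supports, which lie in the unit ball and avoid the axis. Hence $\omega_0$ and $\omega_0e_\theta$ are smooth away from the origin, and smooth everywhere if only finitely many $a_k$ are nonzero.

The first result is \cite[Theorem 1.1]{BC}.

\begin{theorem}[Norm inflation]\label{thm:inflation}
Let $1<q\le\infty$ and $\tilde\varepsilon,\delta,A>0$. There is an axisymmetric $\omega_0\in C_c^\infty(\R^3)$ with
\begin{equation}\label{eq:small}
\|\omega_0\|_{L^\infty\cap L^1(\R^3)}+\left\|\frac{\omega_0}{r}\right\|_{L^{3,q}(\R^3)}\le\tilde\varepsilon
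\end{equation}
whose unique global solution obeys
\[
\sup_{0\le t\le\delta}\|\omega(\cdot,t)\|_{L^\infty(\R^3)}\ge A .
\]
\end{theorem}

The second result is \cite[Theorem 1.2]{BC}, and we use the same notions of solution as that paper.

\begin{definition}\label{def:sol}
Let $0<T\le\infty$, and let $\omega_0$ be axisymmetric with $\xi_0\in L^1_{\loc}(\R^3)$.
\begin{itemize}
\item A \emph{distributional solution} of \eqref{eq:transport} on $(0,T)$ is a pair $(u,\omega)$ with the following properties. The field $u\in L^1_{\loc}(\R^3\times(0,T))$ is axisymmetric without swirl, with $\div u=0$ and $\curl u=\omega e_\theta$ in distributions. Both $\xi=\omega/r$ and $u\xi$ lie in $L^1_{\loc}(\R^3\times[0,T))$. Finally, for all $\psi\in C_c^\infty(\R^3\times[0,T))$,
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_{\R^3}\xi\,(\partial_t\psi+u\cdot\nabla\psi)\,dx\,dt+\int_{\R^3}\xi_0\,\psi(\cdot,0)\,dx=0 .
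\end{equation}
\item A \emph{Yudovich-type weak solution} is a distributional solution for which $\omega\in L^\infty(0,T;L^1\cap L^\infty(\R^3))$ and \eqref{eq:BS} holds.
\end{itemize}
\end{definition}

\begin{theorem}[Instantaneous blow-up]\label{thm:blowup}
Let $1<q\le\infty$ and $\tilde\varepsilon>0$. There is a compactly supported axisymmetric $\omega_0\in C^\infty(\R^3\setminus\{0\})$ satisfying \eqref{eq:small} for which:
\begin{enumerate}
\item problem \eqref{eq:transport} has no Yudovich-type weak solution on any interval $(0,T)$, $T>0$;
\item problem \eqref{eq:transport} has a distributional solution on $(0,\infty)$ with
\[
\operatorname*{ess\,sup}_{0<t<T}\|\omega(t)\|_{L^\infty(\R^3)}=+\infty\qquad\text{for every }T>0 .
\]
\end{enumerate}
\end{theorem}

\subsection{Main Idea: One Strong Ring Inside Many Weak Ones}

In \cite{KJ,BC} the $k$-th ring has amplitude proportional to $k^{-\alpha}$, with $1/q<\alpha<1$. To become large, the $n$-th ring must then be stretched by a factor of at least $n^\alpha$. A deformation of this size flattens the outer rings and weakens the strain they induce. This is the geometric self-slowdown of \cite{BC}, and it is hardest to overcome when $q$ is close to $1$.

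However, the norms in \eqref{eq:small} are controlled by $\|a\|_{\ell^q}$, which does not depend on the order of the amplitudes. We may therefore take
\[
a=\Big(\varepsilon,\ \frac\varepsilon2,\ \frac\varepsilon3,\ \dots,\ \frac{\varepsilon}{n-1},\ \varepsilon,\ 0,\ 0,\ \dots\Big).
\]
Now the $n$-th ring only has to be stretched by the factor $A/\varepsilon$, which is independent of $n$. Until that happens, flattening weakens each outer ring by at most a power of $A/\varepsilon$, and the divergence of $\sum 1/k$ outweighs any such loss.

In precise terms, we show that if a solution with datum \eqref{eq:data} satisfies $|\omega|\le A$ on $(0,T)$, then
\begin{equation}\label{eq:main}
\sum_{k=1}^n a_k\le C\Big(A+\frac1T\Big)\Big(\frac{A}{a_n}\Big)^{89}\qquad\text{whenever }a_n>0 .
\end{equation}
The value of the exponent is irrelevant, so crude estimates suffice. The rings with $k>n$ need no separate treatment, so \eqref{eq:main} covers finitely and infinitely many rings alike.

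\subsection{Comparison with Earlier Arguments}

The proof in \cite{BC} places the rings on a cone whose slope depends on $q$ and analyzes an ODE cascade for their amplitudes. It returns to the PDE by a bootstrap for the ring profiles and their separation. For infinitely many rings it uses a further decomposition into head and tail. None of these steps is needed here. That proof does give information beyond the two theorems which ours does not: it describes the shape of each ring, and it treats the monotone amplitudes $k^{-\alpha}$ with $\alpha$ close to $1$.

Several of our ingredients come from earlier work.
\begin{itemize}
\item The overall strategy is that of Bourgain and Li \cite{BL} for critical Sobolev spaces. They obtain large Lagrangian deformation by contradiction, and then add a small perturbation that converts it into norm inflation. Our strong ring plays the part of that perturbation, although we never compare two solutions.
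\item Dyadic rings were used for this problem by Kim and Jeong \cite{KJ}. The short-time cone confinement and the use of monotonicity of the outer strain in Section~\ref{sec:apriori} follow ideas in \cite[Lemmas 3.1 and 3.2]{KJ}.
\item Proposition~\ref{prop:outer} is a weak form of the key lemma of Kiselev and \v Sver\'ak \cite{KS}. Sharper axisymmetric versions appear in \cite{KJ,BC}. We prove the form we need.
\item In two dimensions, Elgindi and Jeong \cite{EJ} bound the strain from below using only the measure of the set carrying the vorticity. Jeong and Yoneda \cite{JY} obtain large deformation from bubbles with non-summable amplitudes.
\item The uniqueness and compactness arguments in Section~\ref{sec:blowup} are standard, and they serve the same purpose as in \cite{BC}.
\end{itemize}
The later paper \cite{BC2} also estimates strain without following ring profiles, for the different problem of finite-time blow-up in H\"older spaces. What is new here is the choice of amplitudes and the inequality \eqref{eq:main}.

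\subsection{Notation Conventions}

The letters $C,c,C_0$ denote positive absolute constants. Constants denoted by $N$ may depend on the solution or datum at hand. We write $r_x,z_x$ for the cylindrical coordinates of $x$, $B_R$ for the closed ball of radius $R$ about the origin, and $|E|$ for the volume of a set $E\subset\R^3$. The Lorentz quasi-norm is $\|f\|_{L^{3,q}}=\|s^{1/3}f^*(s)\|_{L^q(ds/s)}$, where $f^*$ is the decreasing rearrangement of $|f|$.

\subsection{Outline of the Paper}

Section~\ref{sec:outer} contains the velocity estimate. Section~\ref{sec:inflation} proves \eqref{eq:main} and Theorem~\ref{thm:inflation}. Section~\ref{sec:blowup} verifies the standard properties of weak solutions and proves Theorem~\ref{thm:blowup}.

\section{Outer-Region Dominance}\label{sec:outer}

The velocity at $x$ is a hyperbolic strain generated by the vorticity in $\{|y|\ge2|x|\}$, up to an error of order $\|\omega\|_{L^\infty}|x|$.

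\begin{proposition}[Outer-region dominance]\label{prop:outer}
Let $\omega=\omega(r,z)\in L^1\cap L^\infty(\R^3)$ be odd in $z$ with $z\omega\le0$, and let $u$ be given by \eqref{eq:BS}. Define the nonnegative, nonincreasing function
\begin{equation}\label{eq:S}
S(\rho):=\frac3{8\pi}\int_{|y|\ge2\rho}\frac{r_y|z_y|}{|y|^5}\,|\omega(y)|\,dy,\qquad\rho>0 .
\end{equation}
Then $u(0)=0$, and for all $x\ne0$,
\begin{equation}\label{eq:outer}
\big|u(x)-S(|x|)\,(x_1,x_2,-2x_3)\big|\le C_0\|\omega\|_{L^\infty}|x| .
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$ and put $\rho=|x|$. Let $v$ be the velocity induced by $\omega\mathbf 1_{\{|y|\ge2\rho\}}$. The inner region contributes
\[
|u(x)-v(x)|\le\frac{\|\omega\|_{L^\infty}}{4\pi}\int_{|x-y|\le3\rho}\frac{dy}{|x-y|^2}=3\rho\|\omega\|_{L^\infty}.
\]
On $B_\rho$ the field $v$ is smooth, and
\[
|\nabla^2v|\le C\|\omega\|_{L^\infty}\int_{|y|\ge2\rho}\frac{dy}{|y|^4}\le\frac C\rho\|\omega\|_{L^\infty}.
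\]
Taylor's formula gives $|v(x)-v(0)-\nabla v(0)x|\le C\rho\|\omega\|_{L^\infty}$.

Since $v$ is divergence-free and axisymmetric without swirl, $v(0)$ is vertical and $\nabla v(0)=\operatorname{diag}(s,s,-2s)$ for some $s\in\R$. On the axis, \eqref{eq:BS} reads
\[
v^z(\zeta e_z)=\frac1{4\pi}\int_{|y|\ge2\rho}\frac{r_y\,\omega(y)}{\big(r_y^2+(z_y-\zeta)^2\big)^{3/2}}\,dy .
\]
At $\zeta=0$ the integrand is odd in $z_y$, so $v(0)=0$. The same argument gives $u(0)=0$. Differentiating at $\zeta=0$, we find
\[
-2s=\frac3{4\pi}\int_{|y|\ge2\rho}\frac{r_yz_y}{|y|^5}\,\omega(y)\,dy=-2S(\rho),
\]
and \eqref{eq:outer} follows.
\end{proof}

\section{Norm Inflation}\label{sec:inflation}

\subsection{Initial Data and Flow Map}

\begin{lemma}[Size of the data]\label{lem:size}
For $1\le q\le\infty$, the datum \eqref{eq:data} satisfies
\[
\|\omega_0\|_{L^\infty\cap L^1}+\|\omega_0/r\|_{L^{3,q}}\le C\|a\|_{\ell^q}.
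\]
\end{lemma}

\begin{proof}
The bound on $\omega_0$ follows from $|\omega_0|\le\|a\|_{\ell^\infty}\mathbf 1_{B_1}$. On the $j$-th ring we have $|\xi_0|\le2^ja_j$, and only the rings $j\le k$ meet the complement of $B_{2^{-k}}$. Hence, for $k\ge1$,
\[
s^{1/3}\xi_0^*(s)\le C\sum_{j=1}^k2^{j-k}a_j\qquad\text{if }|B_{2^{-k}}|\le s\le|B_{2^{1-k}}| .
\]
Each of these intervals has measure $\log8$ with respect to $ds/s$, and $\xi_0^*(s)=0$ for $s\ge|B_1|$. Young's convolution inequality for sequences completes the proof.
\end{proof}

If only finitely many $a_k$ are nonzero, then $\omega_0e_\theta\in C_c^\infty(\R^3)$. Such a datum generates a unique global smooth finite-energy solution of \eqref{eq:euler}, which is axisymmetric without swirl; see \cite{UY} and \cite[Chapter 4]{MB}. Its energy is conserved. On bounded time intervals its vorticity is bounded and compactly supported, so it is of Yudovich type there.

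\begin{lemma}[Flow map, Cauchy formula, and symmetry]\label{lem:flow}
Let $T<\infty$, and let $(u,\omega)$ be a Yudovich-type weak solution on $(0,T)$ with datum \eqref{eq:data}.
\begin{enumerate}
\item[(i)] Trajectories of $u$ are unique. The flow $Y_t(x)$ is continuous on $\R^3\times[0,T]$ and Lipschitz in $t$, and each $Y_t$ is a volume-preserving homeomorphism of $\R^3$.
\item[(ii)] $\xi(Y_t(x),t)=\xi_0(x)$ for a.e.\ $(x,t)$.
\item[(iii)] For a.e.\ $t$, the function $\omega(\cdot,t)$ is odd in $z$ and satisfies $z\omega\le0$.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:inflation} uses this lemma only for smooth solutions. For these, (i) and (ii) are the method of characteristics, and (iii) follows from uniqueness and (ii). The general case is proved in \S~\ref{sec:prelim}.

\subsection{An A Priori Bound on the Amplitudes}\label{sec:apriori}

\begin{proposition}[Amplitude inequality]\label{prop:main}
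Let $(u,\omega)$ be a Yudovich-type weak solution on $(0,T)$ with datum \eqref{eq:data}, and suppose that $|\omega|\le A$ a.e. Then \eqref{eq:main} holds for every $n$ with $a_n>0$.
\end{proposition}

\begin{proof}
Put $U_k:=2^{-k}U$. On $U_k$ we have $\omega_0=-a_k$, $\ 2^{-k}<r\le|x|<2^{1-k}$, and $0<z<|x|/4$. Writing $Y_t^r(x)$ for the distance from $Y_t(x)$ to the axis, we obtain from Lemma~\ref{lem:flow}(ii) that
\begin{equation}\label{eq:stretch}
a_k\,Y^r_t(x)\le A\,r_x\qquad\text{for }x\in U_k .
\end{equation}
This holds for a.e.\ $(x,t)$, and hence everywhere by continuity. Taking $t=0$ shows that $a_k\le A$ for all $k$.

Replacing $T$ by $\min\{T,1/(4C_0A)\}$ changes $A+1/T$ by at most a constant factor. So we may assume that
\[
C_0AT\le\frac14,\qquad\text{and we set}\qquad M:=\frac{4A}{a_n}\ge4,\qquad\ell:=M2^{-n}.
\]

Let $S(\rho,t)$ be the function \eqref{eq:S} for $\omega(\cdot,t)$. The origin is a stationary point of the flow, so no other trajectory reaches it. Along the trajectory of a point $x\ne0$, define
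\[
\rho(t):=|Y_t(x)|,\qquad\sigma(t):=\frac{Y^z_t(x)}{|Y_t(x)|}\in[-1,1].
\]
The gradients of $\log|x|$ and $z/|x|$ have length at most $1/|x|$. Therefore \eqref{eq:outer} gives, for a.e.\ $t$,
\begin{align}
\big|(\log\rho)'-(1-3\sigma^2)\,S(\rho,t)\big|&\le C_0A,\label{eq:rho}\\
\big|\sigma'+3\sigma(1-\sigma^2)\,S(\rho,t)\big|&\le C_0A.\label{eq:sigma}
\end{align}

\medskip
\noindent\textbf{Step 1: the $n$-th ring bounds the strain.}
Follow one point $x\in U_n$. Since $S\ge0$, \eqref{eq:sigma} implies $|\sigma|'\le C_0A$. As $|\sigma(0)|<1/4$, we get $|\sigma|\le1/2$ on $[0,T]$. Thus $1-3\sigma^2\ge1/4$, and by \eqref{eq:stretch},
\[
\rho(t)\le2Y^r_t(x)\le\frac M2\rho(0)\le\ell .
\]
In particular $S(\rho(t),t)\ge S(\ell,t)$. Integrating \eqref{eq:rho} now yields
\begin{equation}\label{eq:upper}
\int_0^TS(\ell,t)\,dt\le4\Big(\log\frac M2+\frac14\Big)\le4\log M-1 .
\end{equation}

\medskip
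\noindent\textbf{Step 2: the outer rings stay near their own scales.}
Call an index $k\ge1$ \emph{outer} if $k\le n-9\log_2M$, that is, if $M^{-8}2^{-k}\ge\ell$. We claim that for outer $k$,
\begin{equation}\label{eq:shell}
Y_t(U_k)\subset\{2\ell\le|y|\le M^82^{-k}\}\qquad\text{for all }t\in[0,T].
\end{equation}
Let $x\in U_k$, so that $\ell<2^{-k}<\rho(0)<2^{1-k}$. As long as $\rho\ge\ell$, we have $S(\rho,t)\le S(\ell,t)$. Since $|1-3\sigma^2|\le2$, \eqref{eq:rho} and \eqref{eq:upper} then give
\[
\Big|\log\frac{\rho(t)}{\rho(0)}\Big|\le2(4\log M-1)+\frac14\le\log\frac{M^8}2 .
\]
It follows that $2\ell\le\rho(t)\le M^82^{-k}$. So $\rho$ never reaches $\ell$, and \eqref{eq:shell} holds.

\medskip
\noindent\textbf{Step 3: each outer ring produces strain.}
Let $k$ be outer and put $K:=M^8$. By \eqref{eq:shell} and conservation of volume, the set $V:=2^kY_t(U_k)$ lies in $B_K$ and has volume $|U|$. For $0<\lambda\le K$,
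\[
\big|\{y\in B_K:\ r_y\le\lambda\ \text{ or }\ |z_y|\le\lambda\}\big|\le2\pi\lambda^2K+2\pi\lambda K^2\le4\pi\lambda K^2 .
\]
Choose $\lambda=|U|/(8\pi K^2)$. Then $r_y>\lambda$ and $|z_y|>\lambda$ on at least half of $V$.

By Lemma~\ref{lem:flow}(ii), for a.e.\ $t$ we have $|\omega(y,t)|\ge2^{k-1}a_kr_y$ a.e.\ on $Y_t(U_k)$. Rescaling by $2^k$, we conclude that
\begin{equation}\label{eq:lower}
\int_{Y_t(U_k)}\frac{r_y|z_y|}{|y|^5}\,|\omega(y,t)|\,dy
\ge\frac{a_k}2\int_V\frac{r_y^2|z_y|}{|y|^5}\,dy
\ge\frac{a_k|U|\lambda^3}{4K^5}=c\,a_kM^{-88}.
\end{equation}

\medskip
\noindent\textbf{Step 4: summation.}
The sets $Y_t(U_k)$ are disjoint because $Y_t$ is injective. For outer $k$ they lie in $\{|y|\ge2\ell\}$, the domain of integration of $S(\ell,t)$. Summing \eqref{eq:lower} over outer $k$, integrating in time, and using \eqref{eq:upper}, we obtain
\[
c\,TM^{-88}\sum_{k\text{ outer}}a_k\le\int_0^TS(\ell,t)\,dt\le4\log M .
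\]
At most $1+9\log_2M$ indices $k\le n$ are not outer, and each has $a_k\le A$. Hence
\[
\sum_{k=1}^na_k\le\frac CTM^{88}\log M+A(1+9\log_2M)\le C\Big(A+\frac1T\Big)M^{89},
\]
which is \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inflation}}

For $\varepsilon>0$ and $n\ge2$, take the smooth datum \eqref{eq:data} with
\[
a_k=\frac\varepsilon k\quad(k<n),\qquad a_n=\varepsilon,\qquad a_k=0\quad(k>n).
\]
Since $q>1$, the sequence $(1/k)$ lies in $\ell^q$. By Lemma~\ref{lem:size}, we can fix $\varepsilon=\varepsilon(\tilde\varepsilon,q)$ so that \eqref{eq:small} holds for every $n$. If the solution satisfies $|\omega|\le A$ on $[0,\delta]$, then Proposition~\ref{prop:main} gives
\[
\varepsilon\log n\le C\Big(A+\frac1\delta\Big)\Big(\frac A\varepsilon\Big)^{89}.
\]
The right-hand side does not depend on $n$, so this fails when $n$ is large. For such $n$ we have $\sup_{0\le t\le\delta}\|\omega(\cdot,t)\|_{L^\infty}>A$. \qed

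\section{Instantaneous Blow-Up}\label{sec:blowup}

\subsection{Preliminary Lemmas for Weak Solutions}\label{sec:prelim}

It remains to prove Lemma~\ref{lem:flow} for solutions that are not smooth. We use three classical facts.

\begin{enumerate}
\item[(F1)] \emph{Potential and Calder\'on--Zygmund estimates} (see \cite{Che,MB}). If $\omega\in L^1\cap L^\infty(\R^3)$, then the field \eqref{eq:BS} satisfies
\[
\|u\|_{L^2\cap L^\infty}\le N,\qquad\|\nabla u\|_{L^p}\le Np\quad(2\le p<\infty),
\]
and $|u(x)-u(y)|\le N|x-y|\log(2+|x-y|^{-1})$, where $N=C\|\omega\|_{L^1\cap L^\infty}$.

\item[(F2)] \emph{Log-Lipschitz flows} (see \cite[Chapter 5]{Che}). A divergence-free field that is bounded and log-Lipschitz in $x$, uniformly in $t\in(0,T)$, has a flow with the properties in Lemma~\ref{lem:flow}(i).

\item[(F3)] \emph{The commutator lemma} \cite[Lemma II.1]{DL}. Let $\eta_h$ be a standard mollifier in $x$. If $u\in L^1(0,T;W^{1,3}_{\loc})$ is divergence-free and $\xi\in L^\infty(0,T;L^{3/2}_{\loc})$, then
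\[
R_h:=u\cdot\nabla(\eta_h*\xi)-\eta_h*\div(u\xi)\to0\quad\text{in }L^1(0,T;L^1_{\loc})\quad\text{as }h\to0 .
\]
\end{enumerate}

The odd symmetry comes from uniqueness, which we prove by Yudovich's energy method \cite{Yud}.

\begin{lemma}[Uniqueness]\label{lem:unique}
Two Yudovich-type weak solutions on $(0,T)$ with the same datum coincide.
\end{lemma}

\begin{proof}
Write $x^\perp=(-x_2,x_1,0)$. For any such solution, $\Omega:=\curl u=\xi x^\perp$. Axisymmetry gives $(x^\perp\cdot\nabla)u=u^\perp$, so $\Omega\cdot\nabla u=\xi u^\perp$. Taking $\psi=x^\perp\cdot\Phi$ in \eqref{eq:weak}, with $\Phi$ a test field, we therefore obtain the weak form of $\partial_t\Omega+u\cdot\nabla\Omega=\Omega\cdot\nabla u$. Since $u(t)\in H^1$ by (F1), this says that
\[
\curl u(t)=\omega_0e_\theta-\int_0^t\curl(u\cdot\nabla u)\,ds\qquad\text{in }\mathcal D'(\R^3),\text{ for a.e. }t .
\]

Now let $v=u_1-u_2$ be the difference of two solutions, and let $\mathbb P$ be the Leray projector. By (F1),
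\[
f:=\mathbb P(u_2\cdot\nabla v+v\cdot\nabla u_1)\in L^\infty(0,T;L^2).
\]
The field $v(t)+\int_0^tf\,ds$ lies in $L^2$ and has zero curl and divergence, so it vanishes. Thus $v$ is Lipschitz in time with values in $L^2$, and $v(0)=0$. For $E:=\|v\|_{L^2}^2$ and $p\ge2$, (F1) gives
\[
E'=-2\int v\cdot(v\cdot\nabla u_1)\,dx\le2\|\nabla u_1\|_{L^p}\|v\|_{L^\infty}^{2/p}E^{1-1/p}\le NpE^{1-1/p},
\]
with $N$ independent of $p$ and $t$. Hence $E(t)\le(Nt)^p$. Letting $p\to\infty$ shows that $E=0$ up to time $1/N$, and iteration covers $(0,T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Part (i) follows from (F1) and (F2).

For (ii), note that $|\xi|\le N/r\in L^{3/2}_{\loc}(\R^3)$, so (F3) applies. By \eqref{eq:weak}, the function $\xi_h:=\eta_h*\xi$ is locally Lipschitz on $\R^3\times[0,T]$ and solves $\partial_t\xi_h+u\cdot\nabla\xi_h=R_h$ with datum $\eta_h*\xi_0$. Therefore, for a.e.\ $x$,
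\[
\xi_h(Y_t(x),t)-(\eta_h*\xi_0)(x)=\int_0^tR_h(Y_s(x),s)\,ds .
\]
The maps $Y_s$ preserve volume and move points by a bounded distance. So for a.e.\ $t$ we may let $h\to0$ in $L^1_{\loc}(\R^3)$, which gives (ii).

For (iii), the function $-\omega(r,-z,t)$ and its velocity form a Yudovich-type weak solution with the same datum. By Lemma~\ref{lem:unique}, $\omega$ is odd in $z$, and so $u^z=0$ on $\{z=0\}$. Since trajectories are unique, the flow preserves this plane and the two half-spaces it bounds. Then (ii) gives $z\omega\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowup}-(1)}

We place strong rings at the sparse indices $n_j:=2^{2^j}$, $j\ge1$. Take the datum \eqref{eq:data} with
\begin{equation}\label{eq:amplitudes}
a_k=\begin{cases}\varepsilon/j^2&\text{if }k=n_j\text{ for some }j,\\ \varepsilon/k&\text{otherwise.}\end{cases}
\end{equation}
Then $a/\varepsilon$ is a fixed element of $\ell^q$, so Lemma~\ref{lem:size} gives \eqref{eq:small} for small $\varepsilon$.

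Suppose that a Yudovich-type weak solution exists on $(0,T)$, and let $A$ be a bound for $|\omega|$. Since $a_k\ge\varepsilon/k$ for all $k$, Proposition~\ref{prop:main} with $n=n_j$ gives
\[
\varepsilon\,2^j\log2\le\sum_{k=1}^{n_j}a_k\le C\Big(A+\frac1T\Big)\Big(\frac{Aj^2}{\varepsilon}\Big)^{89}\qquad\text{for all }j\ge1 .
\]
The left-hand side grows exponentially in $j$ and the right-hand side polynomially. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:blowup}-(2)}

Keep the same datum, and let $(u^{(m)},\omega^{(m)})$ be the global smooth solution generated by its first $m$ rings.

\medskip
\noindent\textbf{Step 1: uniform bounds.}
We have $|\xi_0^{(m)}|\le|\xi_0|\le2\|a\|_{\ell^\infty}|x|^{-1}\mathbf 1_{B_1}$, so $\xi_0^{(m)}\to\xi_0$ in $L^2$. The initial velocities are bounded in $L^2$ by (F1). Conservation of energy and transport of $\xi^{(m)}$ then give
\begin{equation}\label{eq:L2}
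\|u^{(m)}(t)\|_{L^2}+\|\xi^{(m)}(t)\|_{L^2}\le N\qquad\text{for all }m\text{ and }t\ge0 .
\end{equation}
Moreover, $\frac d{dt}\int r|\xi^{(m)}|\,dx=\int u^{(m),r}|\xi^{(m)}|\,dx\le N^2$, so
\begin{equation}\label{eq:L1}
\|\omega^{(m)}(t)\|_{L^1}\le\|\omega_0\|_{L^1}+N^2t .
\end{equation}

\medskip
\noindent\textbf{Step 2: passage to the limit.}
By \eqref{eq:L2}, $\curl u^{(m)}=\xi^{(m)}x^\perp$ is bounded in $L^\infty(0,\infty;L^2(B_R))$ for each $R$. Interior elliptic estimates then bound $u^{(m)}$ in $L^\infty(0,\infty;H^1(B_R))$ for each $R$. Also, $\partial_tu^{(m)}=-\mathbb P\div(u^{(m)}\otimes u^{(m)})$ is bounded in $L^\infty(0,\infty;H^{-3}(\R^3))$. The Aubin--Lions lemma and a diagonal argument provide a subsequence along which
\[
u^{(m)}\to u\ \text{ in }L^2_{\loc}(\R^3\times[0,\infty)),\qquad
\xi^{(m)}\overset*\rightharpoonup\xi\ \text{ in }L^\infty(0,\infty;L^2).
\]
These convergences preserve \eqref{eq:weak}, axisymmetry without swirl, and the identities $\div u=0$ and $\curl u=\xi x^\perp$. Hence, with $\omega:=r\xi$, the pair $(u,\omega)$ is a distributional solution on $(0,\infty)$. By weak lower semicontinuity, it satisfies \eqref{eq:L2} and \eqref{eq:L1} for a.e.\ $t$.

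\medskip
\noindent\textbf{Step 3: blow-up.}
Suppose that $\omega$ is essentially bounded on $\R^3\times(0,T)$ for some finite $T>0$. Then $\omega\in L^\infty(0,T;L^1\cap L^\infty)$ by \eqref{eq:L1}. For a.e.\ $t$, the difference between $u(t)$ and the field \eqref{eq:BS} lies in $L^2$ and has zero curl and divergence, so it vanishes. Thus $(u,\omega)$ is of Yudovich type on $(0,T)$, which part (1) excludes. \qed

\begin{remark}
Apart from the factor $\varepsilon$, the amplitudes \eqref{eq:amplitudes} do not depend on $q$. So one datum, with $\omega_0/r\in\bigcap_{q>1}L^{3,q}$, blows up in all these classes at once.

In fact, the proof uses only the divergence of $\sum a_k$. Given any bounded nonnegative sequence $a\notin\ell^1$, choose $n_1<n_2<\cdots$ with $\sum_{k\le n_j}a_k\ge2^j$, and add $\varepsilon/j^2$ to $a_{n_j}$. The new datum satisfies conclusions (1) and (2) of Theorem~\ref{thm:blowup} by the same argument. By Lemma~\ref{lem:size}, the change in $\omega_0/r$ has size $O(\varepsilon)$ even in $L^{3,1}$. If instead $a\in\ell^1$, then Danchin's theorem applies.
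\end{remark}

\end{document}
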